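\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vac}{\mathbf{1}}

\begin{document}

\title[A product formula for the inverse Shapovalov pairing]
{Invariant $*$-products and a product formula for the inverse
Shapovalov pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the inverse Shapovalov pairing of any graded Lie algebra
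with a nonsingular character is an ordered product over the rays of its
root system. This gives closed formulas for invariant $*$-products on
new classes of coadjoint orbits. It also extends the
Asherova--Smirnov--Tolstoy formula for the extremal projector to all
such Lie algebras, and the Shapovalov determinant formula to all finite
dimensional ones with solvable degree zero part.
\end{abstract}
\maketitle

\section{Introduction}

Coadjoint orbits have been test cases for deformation quantization since
\cite{BFFLS}. For a $\Z$-graded Lie algebra
$\g=\n_-\oplus\g_0\oplus\n_+$ with a nonsingular character $\chi$,
Alekseev and Lachowska \cite{AL} showed that an invariant $*$-product on
the orbit of $\chi$ is given by the inverse $F=\sum x_a\otimes y_a$ of
the Shapovalov pairing. To use this $*$-product one has to invert the
pairing, and to locate the poles of the inverse.

Both problems are solved for $\g$ semisimple. The poles are given by the
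determinant formula of Shapovalov \cite{Sh}, which was extended to
symmetrizable Kac--Moody algebras in \cite{KK}. The element $F$ is
related to the extremal projector \cite{Kh,Mu} and to the dynamical Weyl
group \cite{EV}. By a theorem of Asherova, Smirnov and Tolstoy
\cite{AST}, the projector is an ordered product of $sl(2)$ factors, one
for each positive root. This is an algebraic counterpart of the
Gindikin--Karpelevich formula \cite{GK}. It was extended to
contragredient algebras of finite growth in \cite{To}; other
factorizations are studied in \cite{Zh,CS}. The known arguments use the
Weyl group or the Casimir element. Beyond the contragredient case, the
irreducibility of Verma modules over truncated current algebras was
settled in \cite{W}, $*$-products on the corresponding wild orbits were
constructed in \cite{CFRW}, and the existence of the extremal projector
for a class containing the Virasoro algebra was proved in \cite{HS}.

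We show that the product formula holds in the full generality of
\cite{AL}. No Weyl group, invariant form or growth condition is needed.
Any second grading splits $\g$ into subalgebras $\g^s$ of fixed slope
$s$. For the operator $Q=\sum S(x_a)y_a$, which determines $F$, we prove
that
$$
Q(\chi)=\prod_s^{\longleftarrow}Q_s(\chi+\tau_s)
$$
(Theorem \ref{thm:main}). Here $Q_s$ is the same operator for $\g^s$,
and $\tau_s$ is an explicit 2-cocycle, the anomaly of a fermionic Fock
space. It replaces the usual shift by $\rho$. The proof uses the
semi-infinite cohomology of \cite{Fe,FGZ}.

We give three applications. First, we write the $*$-product in closed
form for all finite and affine Kac--Moody algebras tensored with a
finite dimensional commutative algebra (Example \ref{ex:current}).
Second, we show that the extremal projector of any graded Lie algebra is
the value of $Q$ at a dual character, so that it factors as well
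(Theorem \ref{thm:proj}). Third, the Shapovalov determinant factors over
slopes (Theorem \ref{thm:det}). This yields a single closed formula for
all finite dimensional $\g$ with $\g_0$ solvable
(Theorem \ref{thm:KK}).

The results have two limits. They do not enlarge the class of orbits
quantized in \cite{AL}. And a Lie algebra with only one slope, such as
the Virasoro algebra, is an elementary factor, for which we have no
closed formula for $F$ in general.

\section{Preliminaries}

This Section recalls the construction of \cite{AL} and introduces
slopes. We work with 2-cocycles in place of characters, because the
shifts $\tau_s$ need not be coboundaries.

\subsection{Cocycles and modules}
Let $\g=\oplus_{i\in\Z}\g_i$ be a complex graded Lie algebra with
$\dim\g_i<\infty$, and put $\n_\pm=\oplus_{\pm i>0}\g_i$. By a {\em
cocycle} we mean a 2-cocycle $\omega$ of degree zero with
$\omega(\g_0,\g_0)=0$. It is {\em nonsingular} if it pairs $\g_i$ and
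$\g_{-i}$ perfectly for all $i>0$. A character $\chi$ of $\g_0$ defines
the cocycle $\omega_\chi(x,y)=\chi([x,y]_0)$.

A {\em module of type} $\omega$ is a graded space $V$ with $V_i=0$ for
$i\gg0$, on which $\g$ acts by graded operators such that
$$
xy-yx=[x,y]+\omega(x,y).
$$
Types add under tensor products. An ordinary graded $\g$-module which is
bounded above acquires the type $\omega_\chi$ when $\chi(x)$ is
subtracted from the action of each $x\in\g_0$.

Let $E$ be any graded representation of $\g$ with finite dimensional
components. Its {\em Tate cocycle} is given by
\begin{equation}\label{eq:tate}
\tau_E(e,f)=\Tr\big(ef\,\big|\,E_0\oplus\dots\oplus E_{i-1}\big),
\qquad e\in\g_i,\ f\in\g_{-i},\ i>0 .
\end{equation}
Since $\Tr(fe|E_j)=\Tr(ef|E_{j+i})$, for $E$ finite dimensional we have
\begin{equation}\label{eq:tatefin}
\tau_E=\omega_\gamma,\qquad \gamma(x)=\Tr(x|E_{\geq0}).
\end{equation}

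\subsection{The Shapovalov pairing and the $*$-product}
The Verma module $M(\omega)=U\n_-\,v$ is the module of type $\omega$
freely generated by a vector $v$ killed by $\g_0\oplus\n_+$. Let $S$ be
the antipode. For $x\in(U\n_-)_{-n}$ and $y\in(U\n_+)_n$ the Shapovalov
pairing is defined by $S(y)xv=(x,y)_\omega v$. We denote by
$D_n(\omega)$ its determinant in PBW bases. When all $D_n(\omega)$ are
nonzero, we choose dual homogeneous bases $x_a$, $y_a$ and put
$$
F(\omega)=\sum_a x_a\otimes y_a,\qquad Q(\omega)=\sum_a S(x_a)\,y_a .
$$
The main theorem of \cite{AL} states that, for $\omega_\chi$
nonsingular, the image of $F(\hbar^{-1}\omega_\chi)$ in
$(U\g/U\g\cdot\g_0)^{\otimes2}[[\hbar]]$ is $\g_0$-invariant and
associative. So it defines an invariant $*$-product on the orbit.

The series $Q(\omega)$ acts on a module $V$ of any type, and it has the
following meaning. Put $X=M(\omega)\otimes V$ and consider the maps
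$$
t:X^{\n_+}\to V,\qquad c:X\to X/\n_-X\cong V .
$$
Here $t$ takes the coefficient of $v$, and $c(xv\otimes w)=S(x)w$. A
nondegenerate pairing identifies $M(\omega)$ with the graded dual of
$U\n_+$. Then $t$ is bijective, with inverse
$\sigma(w)=\sum x_av\otimes y_aw$, and
\begin{equation}\label{eq:Q}
Q(\omega)=c\circ t^{-1}.
\end{equation}

\begin{remark}\label{rem:FQ}
The operator $Q$ determines $F$. Apply it to the vector $1$ in the
module $U\g/U\g\cdot(U\n_+)_{>N}\cong U\n_-\otimes U\g_0\otimes
(U\n_+)_{\leq N}$. The result is $(S\otimes1)F$ up to degree $N$.
\end{remark}

We shall often pass to the following limit.

\begin{lemma}\label{lem:fock}
Let $\omega$ and $\eta$ be cocycles, and let $\lambda=z^{-2}$. In
$M(\lambda\omega+\eta)$, the $\C[z]$-span of the vectors
$z^kf_1\cdots f_kv$ with $f_j\in\n_-$ is stable under $z\g$. Modulo $z$
it is $\Sym(\n_-)$. There $zf$ acts by multiplication for $f\in\n_-$,
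and $ze$ acts by the derivation $f\mapsto\omega(e,f)$ for $e\in\n_+$.
\end{lemma}

\begin{proof}
The commutator of $zx$ and $zy$ is
$z\cdot z[x,y]+\omega(x,y)+z^2\eta(x,y)$. Now use the PBW theorem.
\end{proof}

Put $P(m)=\dim(U\n_-)_{-m}$. We write $\doteq$ for equality up to a
nonzero constant. Let $\omega$ be nonsingular, and let $p_i(\omega)$ be
its determinant on $\g_i\times\g_{-i}$. At $z=0$ the Shapovalov pairing
becomes the pairing of symmetric algebras induced by $\omega$, up to
signs. Hence, as in \cite{Sh,AL}, the leading term in $\lambda$ of
$D_n(\lambda\omega+\eta)$ is a constant multiple of
\begin{equation}\label{eq:lead}
\prod_{i,k\geq1}p_i(\lambda\omega)^{P(n-ki)} ,
\end{equation}
and the constant is nonzero and independent of $\omega$ and $\eta$.

\subsection{Slopes. Examples}\label{sec:slopes}
The product formula is stated under the following assumptions.

\begin{itemize}
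\item The grading is refined to a Lie algebra grading
$\g=\oplus\g_{i,a}$ by $\Z\times\R$, and $\g_{0,a}=0$ for $a>0$.
\item There is a nonsingular cocycle which is {\em homogeneous}, that
is, of degree zero for both gradings.
\end{itemize}

Whenever slopes are used, all cocycles are homogeneous and all modules
are bigraded. The {\em slope} of $\g_{i,a}$, $i\neq0$, is $a/i$. We
write $\n_\pm^{<s}$, $\n_\pm^s$, $\n_\pm^{>s}$ for the subalgebras
spanned by the components of the indicated slopes. For fixed $s\in\R$ we
call $a-si$ the {\em level} of a vector of bidegree $(i,a)$. The
elements of level zero and the elements of positive level form the
subalgebras
$$
\g^s=\n_-^s\oplus\g_{0,0}\oplus\n_+^s,\qquad
\uu^s=\n_-^{<s}\oplus\n_+^{>s}.
$$
The first normalizes the second, so \eqref{eq:tate} defines a cocycle
$$
\tau_s:=\tau_{\uu^s}\quad\text{on }\g^s .
$$
The objects $M$, $Q$, $D_n$ attached to $\g^s$ are denoted by $M_s$,
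$Q_s$, $D^s_n$.

\begin{example}
Suppose that $\g$ is graded by a lattice, that $\g_0$ is the zero weight
space, and that $i$ is a linear function on the lattice. Take for $a$ a
generic linear function. Then the slopes correspond to the rays spanned
by positive roots. For a semisimple orbit of a semisimple Lie algebra
these are the rays of the restricted root system. Each $\g^s$ is then
reductive, and $\g_0$ is the Levi factor of a maximal parabolic
subalgebra of $\g^s$.
\end{example}

\begin{example}\label{ex:KM}
Let $\g$ be a symmetrizable Kac--Moody algebra with the principal
grading. Then $\tau_\g=2\omega_\rho$, because the two cocycles agree on
$\g_1\times\g_{-1}$ and $\g_1$ generates $\n_+$. As a $\g^s$-module,
$\g=\uu^s\oplus\g^s\oplus(\uu^s)^*$. Formula \eqref{eq:tate} gives
$\tau_{E^*}=\tau_E$ when $E_0=0$. Therefore
$\tau_s=\omega_\rho-\frac12\tau_{\g^s}$. On the ray of a real root
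$\alpha$ we get $\tau_s(e_\alpha,f_\alpha)=\rho(\alpha^\vee)-1$. On the
imaginary ray of an affine algebra we get $\tau_s=\omega_\rho$.
\end{example}

\section{Semi-infinite cohomology and singular vectors}

The aim of this Section is to turn singular vectors for $\g$ into
singular vectors for $\g^s$ with a shifted cocycle.

\subsection{The semi-infinite complex}\label{sec:brst}
We recall the complex of \cite{Fe,FGZ}. Let $\p$ be a graded Lie algebra
with finite dimensional components, and let $\uu\subset\p$ be a graded
ideal with homogeneous basis $u_j$. Consider the Clifford algebra with
generators $b_u$, linear in $u\in\uu$, and $c^j$, in which the only
nonzero anticommutators are $\{b_{u_j},c^j\}=1$. Its Fock module
$$
\Lambda=\textstyle\bigwedge\uu_{<0}\otimes\bigwedge(\uu_{\geq0})^*
$$
is generated by a vector $\vac$. This vector is killed by $b_{u_j}$ for
$\deg u_j\geq0$ and by $c^j$ for $\deg u_j<0$. The ghost number of $c^j$
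is $1$ and that of $b_u$ is $-1$. The normally ordered operators
$\sum_j:\!b_{[x,u_j]}c^j\!:$ make $\Lambda$ a $\p$-module of type
$\tau_\uu$, in which $\p_{\geq0}$ kills $\vac$.

Let $X$ be a $\p$-module of type $\kappa$ such that
$(\kappa+\tau_\uu)(\p,\uu)=0$. On $C(X)=X\otimes\Lambda$ put
$$
d=\sum_ju_j\otimes c^j-\frac12\sum_{j,k}1\otimes
:\!c^jc^kb_{[u_j,u_k]}\!:\ .
$$
Then $\{d,b_u\}$ is the action of $u$. Moreover, $d$ commutes with $\p$
and $d^2=0$. Indeed, first $[x,d]$ for $x\in\p$, and then $d^2$, is an
operator of positive ghost number which supercommutes with all $b_u$.
Such an operator vanishes, by induction on the number of $c$'s in a
monomial.

Define $T:C(X)\to X/\uu_{<0}X$ by sending $x\otimes\vac$ to the class of
$x$, and the terms with any other monomial of $\Lambda$ to zero.

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item If $\uu_{\geq0}x=0$, then $d(x\otimes\vac)=0$.
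\item We have $T\circ d=0$.
\item The map $T$ commutes with every $f\in\p_{<0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A normally ordered monomial kills $\vac$ unless all its factors are
creation operators. Its image has no component along $\vac$ unless all
its factors are annihilation operators. For $c^jc^kb_{[u_j,u_k]}$
neither case occurs, since $\uu_{\geq0}$ and $\uu_{<0}$ are subalgebras.
This gives (1). It also shows that the component along $\vac$ of a
coboundary comes from the terms $u_j\otimes c^j$ with $\deg u_j<0$,
which gives (2). For (3), note that $f\Lambda$ lies in negative degrees.
\end{proof}

\subsection{Reduction to one slope}
Fix $s$ and put $\uu=\uu^s$, $\p=\g^s\oplus\uu$. The condition
$(\kappa+\tau_\uu)(\p,\uu)=0$ holds for every homogeneous $\kappa$,
because both cocycles have level zero. The differential $d$ preserves
the level.

In this subsection $\omega=\lambda\omega_0+\eta$, where $\omega_0$ is
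nonsingular and $\lambda$ is an indeterminate. We work over
$\C(\lambda)$ and abbreviate $M=M(\omega)$, $M_s=M_s(\omega+\tau_s)$. By
\eqref{eq:lead} both Shapovalov pairings are nondegenerate. By the PBW
theorem, $M$ is spanned by the vectors
$$
xx'x''v,\qquad x\in U\n_-^{<s},\quad x'\in U\n_-^s,\quad
x''\in U\n_-^{>s}.
$$
Let $\epsilon$ be the counit. For a $\g$-module $V$ of any type define
\begin{equation}\label{eq:R}
R_V:M\otimes V\to M_s\otimes V,\qquad
xx'x''v\otimes w\mapsto\epsilon(x'')\,x'v\otimes S(x)w .
\end{equation}
This map preserves the level and kills $\n_-^{<s}(M\otimes V)$. By Lemma
\ref{lem:T}, $R_VT$ is defined on the cohomology of $C(M\otimes V)$.

\begin{lemma}\label{lem:HM}
The cohomology of $C(M)$ is concentrated in ghost number zero, and
$R_\C T$ is an isomorphism of $\g^s$-modules from it onto $M_s$.
\end{lemma}

\begin{proof}
In each degree $C(M)$ is finite dimensional. Apply Lemma \ref{lem:fock}
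to the differential $zd$. At $z=0$ the cubic term disappears, and the
complex becomes the tensor product of three factors. They are the Koszul
complex of $\n_-^{<s}$, the polynomial de Rham complex on
$\Sym(\n_-^{>s})$, and the space $\Sym(\n_-^s)$. So its cohomology is
$\Sym(\n_-^s)$, in ghost number zero. By semicontinuity, the cohomology
$H$ of $C(M)$ lies in ghost number zero, and its graded dimension is at
most that of $M_s$.

The $\g^s$-module $H$ has type $\omega+\tau_s$. The class of
$v\otimes\vac$ is killed by $\g^s_{\geq0}$, so it defines a homomorphism
$M_s\to H$. The map $R_\C T$ commutes with $\n_-^s$, since $\n_-^s$
normalizes $\n_-^{<s}$. Hence the composition $M_s\to H\to M_s$ is the
identity. By the dimension bound both maps are bijective.
\end{proof}

\begin{proposition}\label{prop:R}
The map $R_V$ sends $\n_+$-invariant vectors of $M\otimes V$ to
$\n_+^s$-invariant vectors of $M_s\otimes V$.
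\end{proposition}

\begin{proof}
We write $[\ell]$ for the part of level $\ell$. Let
$C=C(M\otimes V)[\ell]$, so that
$$
C=\bigoplus_mC(M)[\ell-m]\otimes V[m].
$$
In each degree this sum is finite. Since $\uu$ raises the level in $V$,
the summands with $m\geq m_0$ form a $\g^s$-stable subcomplex
$C^{\geq m_0}$. The graded pieces of this filtration are the summands
themselves, with differential $d\otimes1$. By Lemma \ref{lem:HM} they
are acyclic unless $m=\ell$. So the $\g^s$-equivariant maps
$$
C\ \longleftarrow\ C^{\geq\ell}\ \longrightarrow\ C(M)[0]\otimes V[\ell]
$$
are quasi-isomorphisms, and $H^0(C)\cong M_s\otimes V[\ell]$ as a
$\g^s$-module.

We claim that this isomorphism is $R_VT$. Take a homogeneous term
$xx'x''v\otimes w\otimes\vac$ of $C^{\geq\ell}$. The vector $xx'x''v$
has level $\leq0$. If $\epsilon(x'')\neq0$, this level equals the level
of $x$, which is positive unless $x$ is a scalar. Hence on
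$C^{\geq\ell}$ the map $R_VT$ is the right arrow followed by
$R_\C T\otimes1$, as claimed.

Now let $\xi\in(M\otimes V)[\ell]$ be $\n_+$-invariant. Then
$\xi\otimes\vac$ is closed by Lemma \ref{lem:T}, and it is killed by
$\n_+^s$. So its image $R_V\xi$ is killed by $\n_+^s$.
\end{proof}

\section{The product formula}

We now prove the factorization of $Q$, and apply it to extremal
projectors and to $*$-products.

\subsection{Factorization over slopes}
Here is our main result.

\begin{theorem}\label{thm:main}
Let $\g$ satisfy the assumptions of Section \ref{sec:slopes}. Let
$\omega$ be a homogeneous cocycle such that the Shapovalov pairings of
$(\g,\omega)$ and of all $(\g^s,\omega+\tau_s)$ are nondegenerate. Then
\begin{equation}\label{eq:main}
Q(\omega)=\prod_s^{\longleftarrow}Q_s(\omega+\tau_s)
\end{equation}
on every bigraded module $V$ of any homogeneous type. The slopes
increase from right to left.
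\end{theorem}

On a vector of given degree only finitely many factors differ from the
identity. We shall see in Theorem \ref{thm:det} that the two
nondegeneracy hypotheses are equivalent.

\begin{proof}
Replace $\omega$ by $\lambda\omega_0+\omega$ with $\omega_0$
nonsingular. Both sides are then rational in $\lambda$ and regular at
$\lambda=0$, so we may work over $\C(\lambda)$.

In the notation of \eqref{eq:R}, define two projections of $U\n_-$ by
$$
\pi_{<s}(xx'x'')=\epsilon(x'x'')\,x,\qquad
\pi_{\leq s}(xx'x'')=\epsilon(x'')\,xx' .
$$
Put $Q_{<s}=\sum S(\pi_{<s}x_a)y_a$ and
$Q_{\leq s}=\sum S(\pi_{\leq s}x_a)y_a$. For $w\in V$ consider
$\xi=R_V\sigma(w)\in M_s\otimes V$. Formula \eqref{eq:R} shows that the
maps $t$ and $c$ of the Lie algebra $\g^s$ send it to
$$
t(\xi)=Q_{<s}w,\qquad c(\xi)=Q_{\leq s}w .
$$
By Proposition \ref{prop:R}, $\xi$ is $\n_+^s$-invariant. So
\eqref{eq:Q} gives
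$$
Q_{\leq s}\,w=Q_s(\omega+\tau_s)\,Q_{<s}\,w .
$$
Let $w\in V_j$, and choose $N$ with $V_{>j+N}=0$. Let $s_1<\dots<s_r$ be
the slopes occurring in $\g_1,\dots,\g_N$. On $V_j$ we have
$Q_{<s_1}=1$, $Q_{\leq s_k}=Q_{<s_{k+1}}$ and $Q_{\leq s_r}=Q$. This
proves \eqref{eq:main}.
\end{proof}

\begin{remark}
The left side of \eqref{eq:main} does not involve the second grading.
When the latter varies, the rays change their order and the shifts
$\tau_s$ change accordingly, but the product stays the same. For $\g$
semisimple this is the braid relation of \cite{AST,EV}.
\end{remark}

\subsection{Extremal projectors}
The next result needs no second grading. The duality
$\omega\mapsto-\omega-\tau_\g$ which appears in it goes back to
\cite{Fe,FF}.

\begin{theorem}\label{thm:proj}
Let $\omega$ be a cocycle with nondegenerate Shapovalov pairing. Let $V$
be a module of type $-\omega-\tau_\g$, and let $w\in V$ be killed by
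$\g_0$. Then $Q(\omega)w$ is $\n_+$-invariant and is congruent to $w$
modulo $\n_-V$.
\end{theorem}

\begin{proof}
The congruence is clear. Take $\p=\uu=\g$ and $X=M(\omega)\otimes V$ in
Section \ref{sec:brst}. The vectors killed by $x$ and $b_x$ for all
$x\in\g_0$ form the subcomplex
$$
C=\big(M(\omega)\otimes V\otimes\textstyle\bigwedge\n_-\otimes
\bigwedge\n_+^*\big)^{\g_0}.
$$
Filter it by the PBW length in $M(\omega)$ plus the exterior degree in
$\bigwedge\n_-$. Symmetrization splits this filtration
$\g_0$-equivariantly. On the $k$-th graded piece, $d$ is the Koszul
differential of $\oplus_j\Sym^j\n_-\otimes\bigwedge^{k-j}\n_-$ plus
terms which raise the exterior degree in $\bigwedge\n_+^*$. For $k>0$
the Koszul complex has a $\g_0$-equivariant contracting homotopy, so
this piece is acyclic.

Hence every closed element of ghost number zero is cohomologous to a
closed element $v\otimes w_0\otimes\vac$ of the zeroth piece. Being
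closed means that $\n_+w_0=0$. Apply this to $\sigma(w)\otimes\vac$,
which lies in $C$ because $F$ is $\g_0$-invariant. By Lemma \ref{lem:T}
the two elements have the same image under $T$, that is,
$Q(\omega)w=w_0$.
\end{proof}

Consider an ordinary $\g$-module $V$ with $V^{\n_+}\cap\n_-V=0$, and a
vector on which $\g_0$ acts by a character $\mu$. By Theorem
\ref{thm:proj}, the projector onto $V^{\n_+}$ along $\n_-V$ acts on this
vector as $Q(-\omega_\mu-\tau_\g)$, whenever the latter is defined.
Under the assumptions of Theorem \ref{thm:main} it therefore equals
\begin{equation}\label{eq:AST}
\prod_s^{\longleftarrow}Q_s(-\omega_\mu-\tau_\g+\tau_s).
\end{equation}

\begin{example}
Let $\g$ be semisimple with the principal grading. By Example
\ref{ex:KM}, the factor of \eqref{eq:AST} attached to a root $\alpha$ is
$$
\sum_{k\geq0}\frac{(-1)^k\,f_\alpha^ke_\alpha^k}
{k!\,\prod_{j=1}^k\big((\mu+\rho)(\alpha^\vee)+j\big)} .
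$$
This is the formula of \cite{AST}. For the Virasoro algebra,
\eqref{eq:tate} gives $\tau_\g(L_m,L_{-m})=-(13m^3-m)/6$. So the
extremal projector at conformal weight $\Delta$ and central charge $c$
is given by the inverse Shapovalov pairing at $(1-\Delta,\,26-c)$.
\end{example}

\subsection{Invariant $*$-products}
Put $\omega=\hbar^{-1}\omega_\chi$ in \eqref{eq:main}. By Remark
\ref{rem:FQ}, the $*$-product of \cite{AL} is obtained by multiplying
the factors, moving $\n_-$ to the left of $\n_+$, and applying $S$ to
the $\n_-$ part.

\begin{example}\label{ex:current}
Let $\kk$ be a Kac--Moody algebra of finite or affine type with the
principal grading. Let $A$ be a finite dimensional commutative unital
algebra, and let $\chi$ be a nonsingular character of $\g=\kk\otimes A$.
For $\kk$ of finite type and $A=\C[u]/(u^m)$ these are the generic wild
orbits of \cite{CFRW}. The shifts for $\g$ are those of Example
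\ref{ex:KM} multiplied by the trace form of $A$. For a positive real
root $\alpha$ put
$$
t_\alpha(r)=\hbar^{-1}\chi(\alpha^\vee\otimes r)+
\big(\rho(\alpha^\vee)-1\big)\Tr_A(r),\qquad r\in A .
$$
Let $r_p$, $r^p$ be dual bases of $A$ for the form $t_\alpha(rr')$, and
let $\Omega=\sum r_p\otimes r^p$. In the commutative algebra
$A^{\otimes k}$ put
$$
\Theta_k=\prod_{j=2}^k\Big(1-\sum_{i<j}\Omega_{ij}\Big).
$$
Let $f_\alpha^{(k)}:A^{\otimes k}\to U\n_-$ send
$a_1\otimes\dots\otimes a_k$ to $\prod_i(f_\alpha\otimes a_i)$, and
define $e_\alpha^{(k)}$ in the same way. We claim that the factor of
$\alpha$ is
\begin{equation}\label{eq:current}
\sum_{k\geq0}\frac1{k!}\sum_{p_1,\dots,p_k}
f^{(k)}_\alpha\big(\Theta_k^{-1}\cdot r_{p_1}\otimes\dots\otimes r_{p_k}\big)\;
e^{(k)}_\alpha\big(r^{p_1}\otimes\dots\otimes r^{p_k}\big).
\end{equation}
Indeed, by the Gauss decomposition in $SL(2,A)$, the coefficient of $v$
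in $\exp(e_\alpha\otimes y)\exp(f_\alpha\otimes x)v$ is
$$
\exp t_\alpha\big(\log(1+xy)\big)=\sum_k\frac1{k!}\sum_{\pi\in S_k}
{\rm sgn}(\pi)\prod_{\text{cycles }Z\text{ of }\pi}
t_\alpha\big((xy)^{|Z|}\big).
$$
The sum over $\pi$ equals
$t_\alpha^{\otimes k}\big((xy)^{\otimes k}\Theta_k\big)$. To see this,
build a permutation by adding $j=2,\dots,k$ in turn, either as a fixed
point or right after some $i<j$ in its cycle, and use
$t_\alpha^{\otimes2}((a\otimes a')\Omega)=t_\alpha(aa')$. The same count
shows that $\Theta_k$ is symmetric. So the Shapovalov pairing of
symmetric tensors $\xi,\xi'\in A^{\otimes k}$ is
$(-1)^kk!\,t_\alpha^{\otimes k}(\xi\xi'\Theta_k)$, and
\eqref{eq:current} follows.

In the affine case there is one more ray, the imaginary one. On it
$\n_\pm^s$ generate a Heisenberg algebra, so its factor is
$$
\sum_{k\geq0}\frac1{k!}\sum_{p_1,\dots,p_k}f_{p_1}\cdots f_{p_k}\,
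e^{p_1}\cdots e^{p_k}.
$$
Here $e^p$ and $f_p$ are bases of $\n_+^s$ and $\n_-^s$ which are dual
for the cocycle of the character $\hbar^{-1}\chi+\rho\otimes\Tr_A$. Thus
every factor of the $*$-product is given in closed form.
\end{example}

\section{Shapovalov determinants}

The poles of the $*$-product are the zeros of the polynomials $D_n$. We
deduce from Theorem \ref{thm:main} that $D_n$ factors over slopes, and
then compute it for finite dimensional Lie algebras.

\subsection{Factorization of the determinant}
We keep the assumptions of Section \ref{sec:slopes}. Let $\kk$ denote
either $\g$ or some $\g^s$, with positive and negative parts $\kk_\pm$.
Put $P_\kk(m)=\dim\Sym(\n_-/\kk_-)_{-m}$, and write $P_s$ for
$P_{\g^s}$. Note that $P_\g(m)=\delta_{m,0}$.

\begin{lemma}\label{lem:ord}
Let $\omega$ be nonsingular, and let $\eta$ be a cocycle on $\kk$. Let
$V=M(\mu\omega)$ be the Verma module of $\g$, with $\mu$ an
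indeterminate. Then at every point $\lambda_0\in\C$,
$$
\operatorname{ord}_{\lambda_0}\det\big(Q_\kk(\lambda\omega+\eta)\,\big|\,V_{-n}\big)
=-\sum_jP_\kk(n-j)\operatorname{ord}_{\lambda_0}D^\kk_j(\lambda\omega+\eta).
$$
\end{lemma}

\begin{proof}
Let $Z$ be a $\kk$-module over $\C$, of any type, with finite
dimensional components. Apply Lemma \ref{lem:fock} to $V$, with
$\mu=z^{-2}$. At $z=0$ the Chevalley--Eilenberg complex of $\kk_+$ with
coefficients in $Z\otimes V$ becomes the de Rham complex on
$\Sym(\kk_-)$, tensored with $Z\otimes\Sym(\n_-/\kk_-)$. The
$\kk_-$-coinvariants become $Z\otimes\Sym(\n_-/\kk_-)$, and they have
the same dimension for $z\neq0$ since $V$ is free over $U\kk_-$. By
semicontinuity and Nakayama's lemma we obtain, over $\C(\mu)$:
\begin{itemize}
\item[(a)] $H^{>0}(\kk_+,Z\otimes V)=0$, and $(Z\otimes V)^{\kk_+}$ has
the graded dimension of $Z\otimes\Sym(\n_-/\kk_-)$;
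\item[(b)] the map
$(Z\otimes V)^{\kk_+}\to(Z\otimes V)/\kk_-(Z\otimes V)$ is bijective.
\end{itemize}

Let $\mathcal O$ be the local ring of $\C(\mu)[\lambda]$ at $\lambda_0$.
Let $N$ be the Verma module of $(\kk,\lambda\omega+\eta)$ over
$\mathcal O$, and let $N^\vee$ be the graded dual of the opposite Verma
module. The Shapovalov pairing embeds $N$ in $N^\vee$. The cokernel $Y$
has length $\operatorname{ord}D^\kk_j$ in degree $-j$. By (a) and (b)
for the reduction of $N$ at $\lambda_0$, we have
$H^1(\kk_+,N\otimes V)=0$, and
$c:(N\otimes V)^{\kk_+}\to\mathcal O\otimes V$ is bijective. Since
$(N^\vee\otimes V)^{\kk_+}=\mathcal O\otimes V$, there is an exact
sequence
$$
0\to(N\otimes V)^{\kk_+}\stackrel{t}{\longrightarrow}\mathcal O\otimes V
\to(Y\otimes V)^{\kk_+}\to0 .
$$
Apply (a) to the layers of the $(\lambda-\lambda_0)$-adic filtration of
$Y$. We find that the last term has length
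$\sum_jP_\kk(n-j)\operatorname{ord}D_j^\kk$ in degree $-n$. Now use
$Q_\kk=c\circ t^{-1}$.
\end{proof}

\begin{theorem}\label{thm:det}
As polynomials in the homogeneous cocycle $\omega$,
$$
D_n(\omega)\doteq\prod_s\prod_{j\geq1}D^s_j(\omega+\tau_s)^{P_s(n-j)} .
$$
In particular, the graded module $M(\omega)$ is irreducible if and only
if all the $M_s(\omega+\tau_s)$ are.
\end{theorem}

\begin{proof}
By density we may assume that $\omega$ is nonsingular. Replace $\omega$
by $\lambda\omega$, and take the determinant of \eqref{eq:main} on
$M(\mu\omega)_{-n}$. By Lemma \ref{lem:ord}, the two sides of the stated
formula have the same zeros in $\lambda$, with the same multiplicities.
By \eqref{eq:lead}, the ratio of their leading terms does not depend on
$\omega$.
\end{proof}

\subsection{Finite dimensional Lie algebras}
Now let $\g$ be finite dimensional, with $\g_0$ solvable. No second
grading is assumed. Decompose each $\g_i$, $i\neq0$, into generalized
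weight spaces $\g_\alpha$ for a Cartan subalgebra of $\g_0$. The label
$\alpha$ records the degree $|\alpha|=i$ and the weight. By Lie's
theorem the weight is a character of $\g_0$, which we also denote by
$\alpha$. Put $\rho=\frac12\Tr(\,\cdot\,|\n_+)$. A cocycle $\omega$ is
$\g_0$-invariant, so it pairs $\g_\alpha$ only with $\g_{-\alpha}$. Let
$p_\alpha(\omega)$ be the determinant of this pairing.

\begin{theorem}\label{thm:KK}
Suppose that $\g$ has a nonsingular cocycle. Then
\begin{equation}\label{eq:KK}
D_n(\omega)\doteq\prod_{|\alpha|>0}\ \prod_{k\geq1}
p_\alpha\big(\omega+\omega_{\rho-k\alpha/2}\big)^{P(n-k|\alpha|)} .
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $\dim\g$ through abelian ideals, as in the Mackey
theory of \cite{Du}. If $\g$ is semisimple, then $\g_0$ is a Cartan
subalgebra and $\omega=\omega_\chi$. The factors are
$(\chi+\rho)(\alpha^\vee)-k$, and \eqref{eq:KK} is the formula of
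\cite{Sh}.

Otherwise let $\ab$ be a minimal nonzero graded abelian ideal. Fix a
nonsingular $\omega$, and restrict both sides to the line
$\lambda\omega$. By \eqref{eq:lead} they have the same leading term, up
to a constant independent of $\omega$. So it suffices to prove
\eqref{eq:KK} up to a unit of $\C[\lambda^{\pm1}]$. We denote this
relation by $\sim$.

Let $\ab^\perp$ be the orthogonal of $\ab$ for $\omega$. The cocycle
identity shows that $\ab^\perp$ is a subalgebra and that
$\ab\cap\ab^\perp$ is an ideal of $\g$. So $\ab\cap\ab^\perp$ is $\ab$
or $0$. The algebra $\g'=\ab^\perp/(\ab\cap\ab^\perp)$ is smaller than
$\g$, and $\omega$ induces a nonsingular cocycle on it. We mark its data
by a prime. A linear combination $\psi$ of weights vanishes on $\ab_0$,
which acts nilpotently. Hence $\omega_\psi(\ab,\g)=0$. The matrix of
$\lambda\omega+\omega_\psi$ is then block triangular, and
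$p_\alpha(\lambda\omega+\omega_\psi)\sim
p'_\alpha(\lambda\omega+\omega_\psi)$. By the induction hypothesis it
remains to show that
\begin{equation}\label{eq:step}
D_n(\lambda\omega)\sim\prod_jD'_j(\lambda\omega+\omega_{\rho-\rho'})^{P''(n-j)},
\end{equation}
where $P''$ is defined by $P(m)=\sum_jP'(j)P''(m-j)$.

{\em Case 1: $\ab\subset\ab^\perp$.} Consider the filtration
$$
\mathcal F_{-2}=\ab_0\ \subset\ \mathcal F_{-1}=\ab\ \subset\
\mathcal F_0=\ab^\perp\ \subset\ \mathcal F_1=\g .
$$
By the cocycle identity $[\ab^\perp,\ab_0]$ lies in the kernel of
$\omega$, hence in $\ab_0$. It follows that
$[\mathcal F_a,\mathcal F_b]\subset\mathcal F_{a+b}$. Also
$\omega(\mathcal F_a,\mathcal F_b)=0$ for $a+b<0$. So the associated
graded algebra $\bar\g$, with the induced cocycle, satisfies the
assumptions of Section \ref{sec:slopes}.

The determinants of $\g$ and $\bar\g$ coincide. Indeed, take a basis
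adapted to the filtration and multiply the vectors of filtration degree
$a$ by $\zeta^a$. This does not change $D_n$, because the filtration
degrees in $\g_i$ and in $\g_{-i}$ are opposite. As $\zeta\to0$, the
bracket and the cocycle tend to those of $\bar\g$.

Now apply Theorem \ref{thm:det} to $\bar\g$. For $s\neq0$ the space
$\bar\n_-^s\oplus\bar\n_+^s$ is abelian, since $[\g,\ab]\subset\ab$.
Then $\tau_s=0$ by \eqref{eq:tatefin}, and this slope contributes a
power of $\lambda$. For $s=0$ we have $\bar\g^0=\g'$ and
$\uu^0=\g/\ab^\perp$. So $\tau_0=\omega_\gamma$ with
$\gamma=\Tr(\,\cdot\,|\uu^0_{>0})$. The $\g_0$-module $\ab_{>0}$ is dual
to $\uu^0_{<0}$, and commutators of $\g'$ are traceless on $\uu^0$. On
such commutators we therefore have
$$
2(\rho-\rho')=\Tr(\,\cdot\,|\uu^0_{>0})+\Tr(\,\cdot\,|\ab_{>0})=2\gamma .
$$
This proves \eqref{eq:step}.

{\em Case 2: $\ab\cap\ab^\perp=0$.} Then $\g=\g'\ltimes\ab$ and
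$\ab_0=0$, and $\g'$ preserves the symplectic form $\omega|_\ab$. Work
over $\C[\lambda^{\pm1}]$. The Fock module $\Phi$ of
$(\ab,\lambda\omega)$ carries the oscillator representation of $\g'$ by
normally ordered quadratic operators. Its type is $-\frac12\tau_\ab$,
which equals $-\omega_{\rho-\rho'}$ by \eqref{eq:tatefin}. We get a
homomorphism
$$
M(\lambda\omega)\to\Phi\otimes M'(\lambda\omega+\omega_{\rho-\rho'}).
$$
It is surjective, and hence bijective by equality of ranks. The same
holds for the opposite Verma modules, and the Shapovalov pairing is the
tensor product of the two pairings. The determinants of $\Phi$ are
units, so \eqref{eq:step} follows.
\end{proof}

\begin{example}
If $\g$ is solvable, all weights vanish on $[\g,\g]\cap\g_0$. The shifts
in \eqref{eq:KK} disappear, and $F(\hbar^{-1}\omega_\chi)$ has no poles
at finite $\hbar$. For the Schr\"odinger algebra $sl(2)\ltimes H_1$,
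where $H_1$ is the three dimensional Heisenberg algebra, we have
$\rho(h)=3/2$. The poles of the $*$-product are then the solutions of
$\hbar^{-1}\chi(h)+3/2\in\Z_{>0}$.
\end{example}

\end{document}
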